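\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\io}{\ {\rm i.o.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf UPPER CLASSES FOR THE LOCAL TIME}
\medskip
\centerline{\Large\bf OF A TRANSIENT NN RANDOM WALK}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} For every transient nearest neighbor random walk on the nonnegative integers and every sequence of thresholds, we give an explicit series which diverges exactly when the total local time exceeds its threshold at infinitely many sites. No regularity of the transition probabilities and no monotonicity of the thresholds is assumed. A law of the iterated logarithm with the exact constant follows. For walks with nonnegative drift we also give a series test for the length of runs of sites visited only once, and we prove a conjecture of Cs\'aki, F\"oldes and R\'ev\'esz on strong cutpoints.

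\section{Introduction}

Consider a nearest neighbor (NN) random walk $\{X_n\}$ on $\{0,1,2,\ldots\}$, started at $0$. From the site $i$ it steps to $i+1$ with probability $E_i$ and to $i-1$ otherwise, where
$$
E_0=1,\qquad E_i=\frac12+p_i,\quad -\frac12<p_i<\frac12,\quad i\ge1.
$$
Put
$$
U_i=\frac{1-E_i}{E_i},\qquad \rho_0=1,\quad \rho_k=U_1\cdots U_k,\qquad
r_k=\sum_{i\ge k}\rho_i,\qquad D_k=\frac{r_k}{\rho_k}.
$$
The walk is transient if and only if $r_0<\infty$ (Chung \cite{CH}), and we assume this throughout. We study the total local time and the total number of upcrossings,
$$
\xi_k=\#\{n\ge0: X_n=k\},\qquad Y_k=\#\{n\ge 0: X_n=k,\ X_{n+1}=k+1\}.
$$
In \cite{CFR1}, $D_k$, $\xi_k$ and $Y_k$ are written $D(k,\infty)$, $\xi(k,\infty)$ and $\xi(k,\infty,\uparrow)$.

Let $\log_K$ be the $K$ times iterated logarithm, and let
$$
\lambda(K,k)=k\log k\cdots\log_{K-1}k,\qquad
\Lambda(K,k,B)=\sum_{j=1}^{K-1}\frac1{\lambda(j,k)}+\frac{B}{\lambda(K,k)}.
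$$
Formulas for $p_k$ are always meant for large $k$. Cs\'aki, F\"oldes and R\'ev\'esz proved the following bounds.

\medskip\noindent{\bf Theorem A:} (\cite{CFR1}, Theorems 3.2 and 3.3) {\it If $0\le p_k\to0$, then almost surely
$$
\limsup_{k\to\infty}\frac{\xi_k}{2D_k\log k}\le1,\qquad \limsup_{k\to\infty}\frac{\xi_k}{D_k}=\infty.
$$
If $p_k=\Lambda(K,k,B)/4$ with $B>1$, then almost surely}
$$
\limsup_{k\to\infty}\frac{\xi_k}{2D_k\log\log k}\le1\le\limsup_{k\to\infty}\frac{\xi_k}{2D_k\log_{K+1}k}.
$$

These bounds meet only for $K=1$. The sharpest later result that we know of is due to the same authors. It treats one special walk with $p_k\sim(2\nu+1)/(4k)$ by a strong invariance principle.

\medskip\noindent{\bf Theorem B:} (\cite{CFR2}, Theorem 7.1) {\it Let $\{X_n\}$ be the NN walk embedded in a Bessel process of order $\nu>0$, and let $f>0$ be non-decreasing. Then $\xi_k<kf(k)$ for all large $k$ almost surely if and only if $\sum_k k^{-1}f(k)e^{-\nu f(k)}<\infty$.}

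\medskip
Turning to small values, call $k$ a {\it cutpoint} if $Y_k=1$ and a {\it strong cutpoint} if $\xi_k=1$. The length of runs of strong cutpoints was estimated in \cite{CFR1} for $p_k=B/(4k^\alpha)$, $0<\alpha\le1$. James, Lyons and Peres \cite{JLP} found transient walks with only finitely many cutpoints, which led to the next criterion.

\medskip\noindent{\bf Theorem C:} (\cite{CFR3}, Theorem 1.1) {\it Let all $p_i\ge0$. If $\sum_k 1/(D_k\log k)$ converges, then the number of cutpoints is almost surely finite. If it diverges and $D_k=O(k\log k)$, then the number of strong cutpoints is almost surely infinite.}

\medskip
Wang and Wang \cite{WW} point out that the proof of the second statement also needs $D_k$ to be increasing. It is conjectured in \cite{CFR3} that the growth condition can be removed, and that there are finitely many cutpoints exactly when there are finitely many strong cutpoints. Cutpoints of more general processes are studied by Lo, Menshikov and Wade \cite{LMW} and by Halberstam and Hutchcroft \cite{HH}.

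Our main result, Theorem 3.1, decides whether $\xi_k>a_k$ infinitely often (i.o.) for every transient walk and every sequence $\{a_k\}$. For monotone boundaries it becomes a test of Kolmogorov--Erd\H os type (Theorem 3.2). It also gives the correct normalization in Theorem A: whenever $p_k\to0$,
$$
\limsup_{k\to\infty}\frac{\xi_k}{2D_k\log\sum_{i\le k}1/D_i}=1\qquad{\rm a.s.}
$$
Theorem 3.4 is a series test for runs, and Theorem 3.5 settles the two conjectures of \cite{CFR3}. These last two theorems assume $p_i\ge0$, as \cite{CFR1} and \cite{CFR3} do.

Several ingredients come from earlier work. The submartingale in Fact 3 is that of \cite{CFR1}. Covering numbers appear in laws of the iterated logarithm along subsequences (Weber \cite{WE}) and in integral tests on Wiener space (Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM}). Lemma 2.3 uses the martingale proof of Lundberg's inequality from risk theory. Conditioning on the last cutpoint, as in the proof of Theorem 3.4, is an idea of \cite{JLP}.

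\section{Lemmas and Notations}

We write $[x]$ for the integer part, $\tau_k$ for the hitting time of $k$, and $\bp_x$ for the law of the walk started at $x$. The letters $c,C$ denote positive absolute constants, which may vary. Define
$$
t_k=\log\frac{r_0}{r_k},\qquad
\delta_k=t_{k+1}-t_k=-\log\Big(1-\frac1{D_k}\Big),\qquad
\kappa_k=-\log\Big(1-\frac{E_k}{D_k}\Big).
$$
Then $t_k\uparrow\infty$ and
\begin{equation}\label{delta}
\tfrac12\min(1,\delta_k)\le 1/D_k\le\delta_k.
\end{equation}
The next three facts are proved in \cite{CFR1} (Lemmas 2.2, 3.1 and 3.3), by arguments that do not use the sign of $p_i$.

\medskip\noindent{\bf Fact 1.} For $j\le x\le k$ and $j<k$,
$$
\bp_x(\tau_k<\tau_j)=\frac{r_j-r_x}{r_j-r_k},\qquad \bp_x(\tau_j<\infty)=\frac{r_x}{r_j}.
$$

\noindent{\bf Fact 2.} $\bp(\xi_k>n)=e^{-n\kappa_k}$ and $\bp(Y_k>n)=e^{-n\delta_k}$ for $n=0,1,\ldots$

\medskip
For $k\ge1$ we have $\xi_k=Y_{k-1}+Y_k-1$. Taking expectations gives $D_k/E_k=D_{k-1}+D_k-1$. Hence
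\begin{equation}\label{kappa}
\kappa_k\le\min(\delta_{k-1},\delta_k),\qquad
\kappa_k\le\frac1{(D_{k-1}-1)+(D_k-1)},\qquad \delta_k\le\frac1{D_k-1}.
\end{equation}
Also $\kappa_0=\delta_0$. Since $D_k=1+U_{k+1}D_{k+1}\ge 1+U_{k+1}$, both $\kappa_k$ and $\delta_k$ are bounded if $\sup_i p_i<1/2$.

\medskip\noindent{\bf Fact 3.} $e^{t_{k+1}}Y_k/D_k$, $k=0,1,\ldots$, is a submartingale.

\medskip
Indeed, given $Y_0,\ldots,Y_{k-1}$, the variable $Y_k-1$ is a sum of $Y_{k-1}$ i.i.d.\ geometric variables with a fixed law. Taking expectations shows that their mean is $(D_k-1)/D_{k-1}$. So the conditional expectation of $Y_k/D_k$ is at least $e^{-\delta_k}Y_{k-1}/D_{k-1}$.

From now on, $(\eta_k,\sigma_k)$ stands either for $(\xi_k,\kappa_k)$ or for $(Y_k,\delta_k)$. In both cases
\begin{equation}\label{tail}
\bp(\eta_k>n)=e^{-n\sigma_k},\qquad \bp(\sigma_k(\eta_k-1)\ge x)\le e^{-x}\quad(x\ge0).
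\end{equation}

\begin{lemma}
An event which depends on $\{\eta_k\}$, and is not affected by changing finitely many $\eta_k$, has probability $0$ or $1$.
\end{lemma}

\noindent{\bf Proof:} Such an event $A$ is invariant under the time shift. Hence $h(x)=\bp_x(A)$ satisfies $h(0)=h(1)$ and $h(x)=E_xh(x+1)+(1-E_x)h(x-1)$, so $h$ is constant. Thus $\bp(A\mid X_0,\ldots,X_n)=\bp(A)$ for all $n$, and L\'evy's zero-one law applies. $\Box$

\begin{lemma}
If $m\ge1$, $j\le n$ and $t_n-t_j\le1/m$, then
$$
\bp\Big(\max_{j\le k\le n}\sigma_k(\eta_k-1)\ge m-1\Big)\le Ce^{-m}.
$$
\end{lemma}

\noindent{\bf Proof:} By (\ref{tail}), the sites $j$ and $n$ contribute at most $2e^{1-m}$. So it suffices to treat $j<k<n$, and we may assume $m\ge4$. Consider the submartingale
$$
Z_i=e^{t_{i+1}-t_n}\,Y_i/D_i,\qquad j\le i<n.
$$
For these $i$ we have $D_i\ge1/\delta_i\ge m$ and $e^{t_{i+1}-t_n}\ge1-1/m$. By (\ref{kappa}) and $\xi_k-1=(Y_{k-1}-1)+(Y_k-1)$,
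$$
\max_{j<k<n}\sigma_k(\eta_k-1)\le\max_{j\le i<n}\frac{Y_i-1}{D_i-1}
\le\Big(1-\frac1m\Big)^{-2}\max_{j\le i<n}Z_i.
$$
If the left side is at least $m-1$, then $\max Z_i\ge m(1-1/m)^3\ge m-3$.

The last term is $Z_{n-1}=Y_{n-1}/D_{n-1}$, and Fact 2 gives $\bp(Z_{n-1}>x)\le e^{1-x}$. Doob's inequality for the submartingale $(Z_i-m+4)^+$ now yields
$$
\bp(\max Z_i\ge m-3)\le\be(Z_{n-1}-m+4)^+\le e^{5-m}.\qquad\Box
$$

The next lemma is the key estimate. It holds uniformly over all transient walks.

\begin{lemma}
Let $k\ge j+2$ and $\Delta=t_k-t_j$. For $i=j,k$ let $a_i\ge0$ be an integer, $A_i=\{\eta_i>a_i\}$ and $u_i=\sigma_ia_i$. Then
\begin{align}
\bp(A_jA_k)&\le\bp(A_j)\bp(A_k)+e^{-\Delta},\label{far}\\
\bp(A_jA_k)&\le5\exp\Big(-\Big(\frac12+\frac{\min(\Delta,1)}{20}\Big)(u_j+u_k)\Big).\label{near}
\end{align}
\end{lemma}

\noindent{\bf Proof:} Write the letter $j$ each time the walk contributes to $\eta_j$, and the letter $k$ each time it contributes to $\eta_k$. The resulting word is a two-state Markov chain which starts with $j$ and is killed at $k$. After a letter $k$, another $j$ appears with probability $\theta=e^{-\Delta'}$. By Fact 1, $\Delta'=t_k-t_j$ for local times and $\Delta'=t_{k+1}-t_j$ for upcrossings. By (\ref{kappa}) and $k\ge j+2$, in both cases
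\begin{equation}\label{gap}
\Delta'\ge\Delta,\qquad \Delta'\ge\sigma_j+\sigma_k.
\end{equation}

The word consists of $M$ blocks of $j$'s, each followed by a block of $k$'s, and $\bp(M>n)=\theta^n$. The holding times of a Markov chain are conditionally independent geometric variables given its jump chain. Therefore
$$
\eta_j=\sum_{n=1}^Mg_{j,n},\qquad \eta_k=\sum_{n=1}^Mg_{k,n},
$$
where $M$ and all the $g_{i,n}$ are independent, and $g_{i,n}$ is geometric on $\{1,2,\ldots\}$. Comparing expectations gives $\be g_{i,n}=(1-\theta)/(1-e^{-\sigma_i})$. Separating the case $M=1$, we get
$$
\bp(A_jA_k)\le\bp(g_{j,1}>a_j)\,\bp(g_{k,1}>a_k)+\theta.
$$
This proves (\ref{far}), because $g_{i,1}\le\eta_i$.

For (\ref{near}), put
$$
s=\frac12+\frac{\min(\Delta,1)}{20},\qquad
h_i=\frac{1-e^{-s\sigma_i}}{1-e^{-\sigma_i}}\in(0,1),\qquad V_n=\sigma_jg_{j,n}+\sigma_kg_{k,n}.
$$
A geometric variable $g$ has $\be z^g=1/(1-(1-1/z)\be g)$ whenever the denominator is positive. Hence
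$$
\phi:=\be e^{sV_1}=\frac1{(1-(1-\theta)h_j)(1-(1-\theta)h_k)}.
$$
We claim that $\theta\phi\le1$. Multiplying out, this is equivalent to
\begin{equation}\label{cond}
(1-h_j)(1-h_k)\ge\theta h_jh_k.
\end{equation}
Since $(1-e^{-x})/x$ is decreasing and $s\ge1/2$,
$$
\frac{1-h_i}{h_i}=e^{-s\sigma_i}\,\frac{1-e^{-(1-s)\sigma_i}}{1-e^{-s\sigma_i}}\ge e^{-s\sigma_i}\,\frac{1-s}s.
$$
Moreover $1-s\ge0.45$, so $(1-s)^2>1/5$ and
$$
2\log\frac s{1-s}\le\frac{2(2s-1)}{1-s}\le\frac{\Delta}{5(1-s)}\le(1-s)\Delta.
$$
With (\ref{gap}) this gives $s(\sigma_j+\sigma_k)+2\log(s/(1-s))\le\Delta'$, and (\ref{cond}) follows.

Consequently ${\bf 1}_{\{M\ge n\}}\exp(s(V_2+\dots+V_n))$, $n\ge1$, is a nonnegative supermartingale started from $1$. By the maximal inequality,
$$
\bp(V_2+\dots+V_M\ge x)\le e^{-sx}\qquad\hbox{for all real }x.
$$
On $A_jA_k$ we have $V_1+\dots+V_M\ge u_j+u_k+\sigma_j+\sigma_k$. Conditioning on $V_1$, we obtain
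$$
\bp(A_jA_k)\le e^{-s(u_j+u_k)}\,\phi\, e^{-s(\sigma_j+\sigma_k)}
\le e^{-s(u_j+u_k)}\prod_{i=j,k}\frac{e^{-s\sigma_i}}{1-h_i}.
$$
Each factor of the product equals $(1-e^{-\sigma_i})/(1-e^{-(1-s)\sigma_i})\le1/(1-s)$. This proves (\ref{near}). $\Box$

\medskip
We now define the series of our test. For a sequence $u=\{u_k\}$ with values in $[0,\infty]$, let
\begin{equation}\label{Sigma}
N_m(u)=\#\{[mt_k]:\ m-1\le u_k<m\},\qquad \Sigma(u)=\sum_{m=1}^\infty N_m(u)e^{-m}.
\end{equation}
Thus $N_m(u)$ counts the intervals $[i/m,(i+1)/m)$ that contain a point $t_k$ with $m-1\le u_k<m$. We call the nonempty sets
$$
\{k:\ m-1\le u_k<m,\ [mt_k]=i\}
$$
the {\it cells of level $m$} of $u$. There are $N_m(u)$ of them, and each is finite.

\begin{lemma}
{\rm (i)} If $u_k\ge v_k-1$ for all $k$, then $\Sigma(u)\le C\Sigma(v)$.

{\rm (ii)} If $1\le f_k<\infty$ is non-decreasing, then $\Sigma(f)<\infty$ if and only if
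$$
\sum_k\min(1,f_k/D_k)\,e^{-f_k}<\infty.
$$
\end{lemma}

\noindent{\bf Proof:} (i) Every cell of $u$ meets a cell of $v$. A cell of $v$ of level $n$ can meet cells of $u$ of level $m$ only if $m\ge n-1$, and then it meets at most $m/n+2\le m-n+4$ of them. Since $\sum_{m\ge n-1}(m-n+4)e^{-m}\le Ce^{-n}$, the claim follows.

(ii) The set $I_m=\{k:m-1\le f_k<m\}$ is an interval of integers. Put $L_m=\sum_{k\in I_m}\min(1,m\delta_k)$. In each cell, the sites other than the last contribute less than $1$ in total, so $L_m\le2N_m(f)$. Conversely, any three consecutive cells of level $m$ have first sites $j<j_1<j_2$ with $m(t_{j_2}-t_j)>1$. The sites of the first two cells therefore contribute at least $1$, which gives $N_m(f)\le2L_m+2$. So $\Sigma(f)$ and $\sum L_me^{-m}$ converge together. Finally, for $k\in I_m$, (\ref{delta}) shows that $\min(1,m\delta_k)e^{-m}$ and $\min(1,f_k/D_k)e^{-f_k}$ agree up to absolute constant factors. $\Box$

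\begin{lemma}
If $0<p_k\to0$ and $1/p_{k+1}-1/p_k\to0$, then $D_k\sim1/(4p_k)$.
\end{lemma}

\noindent{\bf Proof:} With $d_k=1/(4p_k)$ we have
$$
\rho_kd_k-\rho_{k+1}d_{k+1}=\rho_k\Big(d_k-d_{k+1}+\frac1{1+2p_{k+1}}\Big)\sim\rho_k.
$$
So $\rho_kd_k$ is eventually decreasing. Its limit is $0$, since $d_k=o(k)$ and $\sum\rho_k<\infty$. Summation gives $r_k\sim\rho_kd_k$. $\Box$

\section{Local time}

Recall that $(\eta_k,\sigma_k)$ is either $(\xi_k,\kappa_k)$ or $(Y_k,\delta_k)$. In the first three theorems the walk is an arbitrary transient NN walk.

\begin{theorem}
Let $a_k\in\{0,1,2,\ldots,\infty\}$ be any sequence, and put $u_k=\sigma_ka_k=-\log\bp(\eta_k>a_k)$. With $\Sigma$ as in {\rm(\ref{Sigma})},
$$
\bp(\eta_k>a_k\io)=\begin{cases}0&\hbox{if }\ \Sigma(u)<\infty,\\ 1&\hbox{if }\ \Sigma(u)=\infty.\end{cases}
$$
Moreover, with constants that depend neither on the walk nor on $\{a_k\}$,
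\begin{equation}\label{two}
c\min(1,\Sigma(u))\le\bp(\eta_k>a_k\hbox{ for some }k)\le C\min(1,\Sigma(u)).
\end{equation}
\end{theorem}

Since $a_k=\infty$ is allowed, this covers every subsequence of sites as well. For monotone boundaries the test takes a more familiar form.

\begin{theorem}
Let $1\le f_k<\infty$ be non-decreasing. Then $\bp(\sigma_k\eta_k>f_k\io)$ is $0$ or $1$ according as
\begin{equation}\label{KE}
\sum_k\min\Big(1,\frac{f_k}{D_k}\Big)\,\bp(\sigma_k\eta_k>f_k)
\end{equation}
converges or diverges. If $\sup_ip_i<1/2$, the probability in {\rm(\ref{KE})} may be replaced by $e^{-f_k}$.
\end{theorem}

\begin{theorem}
Let $T_k=\sum_{i=0}^k1/D_i$. Then $T_k\to\infty$, and almost surely
\begin{equation}\label{LIL}
\limsup_{k\to\infty}\frac{\sigma_k(\eta_k-1)}{\log T_k}\le1\le\limsup_{k\to\infty}\frac{\sigma_k\eta_k}{\log T_k}.
\end{equation}
If $\sup_ip_i<1/2$, both sides equal $1$. In particular, if $p_k\to0$, then
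\begin{equation}\label{LIL0}
\limsup_{k\to\infty}\frac{\xi_k}{2D_k\log T_k}=\limsup_{k\to\infty}\frac{Y_k}{D_k\log T_k}=1\qquad{\rm a.s.}
\end{equation}
\end{theorem}

\noindent{\bf Consequences:}
\begin{itemize}
\item Let $p_k=\Lambda(K,k,B)/4$ with $B>1$. By \cite{CFR1}, Lemma 2.3, we have $D_k\sim\lambda(K,k)/(B-1)$. So $T_k\sim(B-1)\log_Kk$ and
$$
\limsup_{k\to\infty}\frac{\xi_k}{\lambda(K,k)\log_{K+1}k}=\frac2{B-1}\qquad{\rm a.s.}
$$
Thus the last inequality in Theorem A is an equality for every $K$.

\item Let $p_k=B/(4k^\alpha)$ with $B>0$ and $0<\alpha<1$. By Lemma 2.5,
$$
\limsup_{k\to\infty}\frac{\xi_k}{k^\alpha\log k}=\frac{2(1-\alpha)}B\qquad{\rm a.s.}
$$

\item Let $p_k=B/(4(\log k)^\alpha)$ with $B,\alpha>0$. By Lemma 2.5,
$$
\limsup_{k\to\infty}\frac{\xi_k}{(\log k)^{1+\alpha}}=\frac2B\qquad{\rm a.s.}
$$
More precisely, Theorem 3.2 shows that $\kappa_k\xi_k>\log k+\beta\log\log k$ i.o.\ almost surely if and only if $\beta\le\min(1,2-\alpha)$.
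\end{itemize}

\noindent{\bf Proof of Theorem 3.1:} Put $A_k=\{\eta_k>a_k\}=\{\sigma_k(\eta_k-1)\ge u_k\}$. By Lemma 2.2, the union of the $A_k$ over a cell of level $m$ has probability at most $Ce^{-m}$. Summing over the cells gives the upper bound in (\ref{two}). As the cells are finite, the Borel--Cantelli lemma gives the convergent case.

For the lower bound, pick one site from each cell, and let $m_k=[u_k]+1$ be the level of the site $k$. The sum of $e^{-m_k}$ over the chosen sites is $\Sigma(u)$. Keep only the even or only the odd ones, in such a way that the sum is still at least $\Sigma(u)/2$. Then Lemma 2.3 applies to any two remaining sites. Let $F$ be a finite set of them and $W=\sum_{k\in F}{\bf 1}_{A_k}$. Then $\be W\ge\sum_{k\in F}e^{-m_k}$ and
$$
\be W^2\le\be W+2\sum_{j\in F}\ \sum_{k\in F\setminus\{j\},\ m_k\ge m_j}\bp(A_jA_k).
$$
Fix $j$. For a term of the inner sum write $m=m_k$ and $\Delta=|t_k-t_j|$.

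If $\Delta\ge2m$, then $e^{-\Delta}\le e^{-u_j-u_k}$. So (\ref{far}) gives $\bp(A_jA_k)\le2\bp(A_j)\bp(A_k)$.

If $\Delta<2m$, we use (\ref{near}) together with $u_k\ge m-1$ and $u_j<m_j$, and get
$$
\bp(A_jA_k)\le C\,\bp(A_j)\,e^{-(m-m_j)/2}\,e^{-\min(m\Delta,\,m)/20}.
$$
Given $m$ and an integer $i\ge0$, at most four sites $k\in F$ of level $m$ satisfy $i\le m\Delta<i+1$, because $F$ has at most one site in each cell. Hence these terms add up to at most
$$
C\,\bp(A_j)\sum_{m\ge m_j}e^{-(m-m_j)/2}\sum_{0\le i<2m^2}e^{-\min(i,m)/20}\le C\,\bp(A_j).
$$

Altogether $\be W^2\le4(\be W)^2+C\,\be W$. By the Cauchy--Schwarz inequality, $\bp(W>0)\ge c\min(1,\be W)$. Letting $F$ increase proves the lower bound in (\ref{two}).

If $\Sigma(u)=\infty$, it stays infinite when $a_0,\ldots,a_{n-1}$ are replaced by $\infty$. So $\bp(\bigcup_{k\ge n}A_k)\ge c$ for every $n$. Thus $\bp(A_k\io)\ge c$, and Lemma 2.1 completes the proof. $\Box$

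\medskip\noindent{\bf Proof of Theorem 3.2:} Take $a_k=[f_k/\sigma_k]$. Then $\{\sigma_k\eta_k>f_k\}=\{\eta_k>a_k\}$ and $f_k-\sigma_k<u_k\le f_k$. This already gives the last sentence of the theorem, since $\sigma_k$ is bounded in that case.

Let $H=\{k:\sigma_k>1\}$. Let $u'$ equal $u$ on $H$ and $\infty$ off $H$, and let $u''$ equal $u$ off $H$ and $\infty$ on $H$. Then $\Sigma(u)$ is finite if and only if both $\Sigma(u')$ and $\Sigma(u'')$ are.

For $k\in H$ we have $\delta_k>1$. So distinct sites of $H$ lie in distinct cells, and $\Sigma(u')$ converges together with $\sum_{k\in H}e^{-u_k}$. By Lemma 2.4(i), $\Sigma(u'')\le C\Sigma(f)$ and $\Sigma(f)\le C\Sigma(u)$. Using Lemma 2.4(ii), we see that $\Sigma(u)<\infty$ is equivalent to
$$
\sum_k\min(1,f_k/D_k)e^{-f_k}+\sum_{k\in H}e^{-u_k}<\infty.
$$
On $H$ we have $D_k<2$, hence $\min(1,f_k/D_k)\ge1/2$, and also $e^{-f_k}\le e^{-u_k}$. Off $H$ we have $e^{-f_k}\le e^{-u_k}\le e^{1-f_k}$. So the last condition is equivalent to the convergence of (\ref{KE}), and Theorem 3.1 applies. $\Box$

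\medskip\noindent{\bf Proof of Theorem 3.3:} Since $\sum\delta_k=\infty$, (\ref{delta}) gives $T_k\to\infty$. By the Abel--Dini theorem, $\sum 1/(D_kT_k^\beta)$ converges if and only if $\beta>1$.

For $f_k=\max(1,\log T_k)$, the terms of (\ref{KE}) are eventually at least $1/(D_kT_k)$. This proves the second inequality in (\ref{LIL}).

For $f_k=\max(1,(1+\varepsilon)\log T_k)$, Lemma 2.4(ii) gives $\Sigma(f)<\infty$. With $a_k=\lceil f_k/\sigma_k\rceil$ we have $u_k\ge f_k$, so $\Sigma(u)<\infty$ by Lemma 2.4(i). By Theorem 3.1, $\sigma_k(\eta_k-1)<f_k$ for all large $k$ almost surely. This proves the first inequality.

If $\sup_ip_i<1/2$, then $\sigma_k$ is bounded and the two sides of (\ref{LIL}) agree. If $p_k\to0$, then $U_k\to1$ and $D_k\to\infty$. Hence $\kappa_k\sim1/(2D_k)$ and $\delta_k\sim1/D_k$, which gives (\ref{LIL0}). $\Box$

\bigskip
We pass to the small values of the local time. Let $\ell_k\ge0$, $k\ge1$, be a non-decreasing sequence of integers. Write $k'=k+\ell_k$ and
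$$
\Gamma_k=\{Y_k=Y_{k+1}=\dots=Y_{k'}=1\}.
$$
For $\ell_k\ge1$ this is the event that each of the $\ell_k$ sites $k+1,\ldots,k'$ is visited exactly once. For $\ell_k=0$ it says that $k$ is a cutpoint. Put
$$
w_k=\prod_{i=k+1}^{k'}E_i,\qquad S_k=1+\sum_{i=1}^k(1-E_i).
$$

\begin{theorem}
Let the walk be transient with all $p_i\ge0$. If $S_k$ is bounded, then almost surely $\Gamma_k$ occurs for all large $k$. Otherwise $\bp(\Gamma_k\io)$ is $0$ or $1$ according as
\begin{equation}\label{run}
\sum_k\frac{(1-E_k)\,w_k}{D_{k'}\,(1+2^{-\ell_k}\log S_k)}
\end{equation}
converges or diverges.
\end{theorem}

\begin{theorem}
Let the walk be transient with all $p_i\ge0$. If $\sum_k1/(D_k\log k)=\infty$, then almost surely there are arbitrarily long runs of consecutive strong cutpoints. Hence the numbers of cutpoints and of strong cutpoints are almost surely both finite or both infinite, according as this series converges or diverges.
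\end{theorem}

For ordinary cutpoints, the divergent case is close to the general criterion of \cite{HH}. The point of Theorem 3.5 is its statement on strong cutpoints.

\medskip\noindent{\bf Consequence:} Let $p_k=B/(4k^\alpha)$, where $0<\alpha<1$ and $B>0$, or $\alpha=1$ and $B>1$. Then
$$
\bp(\Gamma_k\io)=1\quad\hbox{if and only if}\quad\sum_kk^{-\alpha}2^{-\ell_k}=\infty.
$$
Indeed, the terms with $\ell_k>(\log k)^2$ are summable both here and in (\ref{run}). For the other terms, $w_k$ is of order $2^{-\ell_k}$ and $D_{k'}$ is of order $k^\alpha$. So (\ref{run}) converges together with $\sum k^{-\alpha}/(2^{\ell_k}+\log k)$. The term $\log k$ can be dropped. This is clear if $2^{\ell_k}>\log k$ eventually. If $2^{\ell_n}\le\log n$ for infinitely many $n$, the ranges $\sqrt n\le k\le n$ make both series diverge. This test contains the run lengths found in Theorems 3.4 and 3.5 of \cite{CFR1}.

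\medskip\noindent{\bf Proof of Theorem 3.4:} The first steps taken from the different sites are independent. If $S_k$ is bounded, only finitely many of them go to the left, so the walk eventually moves only to the right. Assume from now on that $S_k\to\infty$. Then $Y_k>1$ i.o.\ almost surely.

Let $\Gamma_k^*=\Gamma_k\cap\{Y_{k-1}>1\}$. Extend each run to the left as far as possible. Since $\ell_k$ is non-decreasing, this shows that $\{\Gamma_k\io\}=\{\Gamma_k^*\io\}$ almost surely.

The event $\Gamma_k$ depends only on the path after $\tau_{k+1}$, and $\bp(\Gamma_k)=w_k/D_{k'}$. On $\Gamma_k$, we have $Y_{k-1}>1$ exactly when the first step from $k$ goes to the left. So (\ref{run}) is $\sum\mu_kb_k$, where
$$
b_k=\bp(\Gamma_k^*)=\frac{(1-E_k)w_k}{D_{k'}},\qquad \mu_k=\frac1{1+2^{-\ell_k}\log S_k}.
$$

\begin{lemma}
If $j<k\le j'+1$, then $\Gamma_j^*$ and $\Gamma_k^*$ are disjoint. If $k\ge j'+2$ and the event $G$ depends only on the path after $\tau_{k+1}$, then
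$$
\tfrac12Q(j,k)\,\bp(\Gamma_k^*G)\le\bp(\Gamma_j^*\Gamma_k^*G)\le Q(j,k)\,\bp(\Gamma_k^*G),
$$
where
$$
Q(j,k)=\frac{(1-E_j)w_j\,\rho_{j'}}{r_{j'}-r_{k+1}}=\frac{b_j\,r_{j'}}{r_{j'}-r_{k+1}}.
$$
\end{lemma}

\noindent{\bf Proof:} In the first case $\Gamma_j^*$ forces $Y_{k-1}=1$. In the second case, $\Gamma_j^*\Gamma_k^*$ is the intersection of $\Gamma_k$ with the following event, which is determined by time $\tau_{k+1}$. The first step from $j$ goes to the left. After $\tau_{j+1}$ the walk makes $\ell_j$ steps to the right. Then, avoiding $j'$, it reaches $k$, steps to $k-1$, and reaches $k+1$. By Fact 1 this event has probability
$$
(1-E_j)w_j\,\frac{\rho_{j'}}{r_{j'}-r_k}\,(1-E_k)\,\frac{r_{j'}-r_{k-1}}{r_{j'}-r_{k+1}}
=(1-E_k)\,Q(j,k)\,\frac{r_{j'}-r_{k-1}}{r_{j'}-r_k}.
$$
The last ratio lies in $[1/2,1]$, because $\rho_{k-1}\le\rho_{j'}\le r_{j'}-r_{k-1}$. It remains to use $\bp(\Gamma_k^*G)=(1-E_k)\bp(\Gamma_kG)$. $\Box$

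\medskip
{\it The convergent case.} Fix $n\ge1$ and put $J=k-\ell_k-2$. Note that $j'\le k-2$ for $j\le J$. We claim that there is $k_0\ge n$ such that
\begin{equation}\label{pot}
\mu_k+\frac12\sum_{j=n}^J\mu_jQ(j,k)\ge\frac1{16}\qquad\hbox{for }k\ge k_0.
\end{equation}
If $2^{\ell_k}\ge\log S_k$, then $\mu_k\ge1/2$. Suppose that $2^{\ell_k}<\log S_k$, so that $J\ge n$ for large $k$. For $j\le J$ we have
$$
\mu_jw_j\ge\frac1{2^{\ell_j}+\log S_j}\ge\frac1{2\log S_k}.
$$
Also, since $U_i\le1$ and $U_i\le2(1-E_i)$,
$$
\frac{r_{j'}-r_{k+1}}{\rho_{j'}}\le1+\sum_{i=j'+1}^kU_i\le1+2(S_k-S_j).
$$
Using $2(S_k-S_J)\le\ell_k+2\le 2+\log S_k$, we get
$$
\sum_{j=n}^J\mu_jQ(j,k)\ge\frac1{2\log S_k}\int_{S_{n-1}}^{S_J}\frac{dx}{1+2(S_k-x)}
\ge\frac1{4\log S_k}\log\frac{1+2(S_k-S_{n-1})}{3+\log S_k}.
$$
The right side tends to $1/4$, which proves (\ref{pot}).

Now decompose $\bigcup_{k=k_0}^N\Gamma_k^*$ according to the largest $k\le N$ for which $\Gamma_k^*$ occurs. The pieces have the form $\Gamma_k^*G$ of Lemma 3.1. By (\ref{pot}),
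$$
\sum_{j\ge n}\mu_jb_j\ge\be\sum_{j=n}^N\mu_j{\bf 1}_{\Gamma_j^*}\ge\frac1{16}\,\bp\Big(\bigcup_{k=k_0}^N\Gamma_k^*\Big).
$$
Hence $\bp(\Gamma_k^*\io)\le16\sum_{j\ge n}\mu_jb_j$, and this tends to $0$ as $n\to\infty$.

\medskip
{\it The divergent case.} The indices $j$ with $D_{j'}>S_j^2$ contribute at most $\sum(1-E_j)/S_j^2\le1$ to (\ref{run}), so we discard them. Let $F$ be the set of remaining indices in $[n,N]$, and let $W=\sum_{j\in F}\mu_j{\bf 1}_{\Gamma_j^*}$. Fix $j\in F$. By Lemma 3.1, among the indices $k>j$ only those with $k\ge j'+2$ matter. We split them into three classes.

(a) $r_{k+1}\le r_{j'}/2$. Here Lemma 3.1 gives $\bp(\Gamma_j^*\Gamma_k^*)\le2b_jb_k$.

(b) $\min(r_{k+1},r_{k'})>r_{j'}/2$. We have $w_k\rho_{k'}=\rho_k\prod_{i=k+1}^{k'}(1-E_i)\le2^{-\ell_k}\rho_k$, so $b_k\le2^{1-\ell_k}\rho_k/r_{j'}$. Also $\mu_k2^{-\ell_k}\le1/\log S_j$. Therefore
$$
\sum_{(b)}\mu_k\bp(\Gamma_j^*\Gamma_k^*)\le\frac{2b_j}{\log S_j}\sum_{k>j'}\frac{\rho_k}{r_{j'}-r_{k+1}}
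\le\frac{2b_j}{\log S_j}\int_{\rho_{j'}}^{r_{j'}}\frac{dx}x=\frac{2b_j\log D_{j'}}{\log S_j}\le4b_j.
$$

(c) $r_{k+1}>r_{j'}/2\ge r_{k'}$. Let $i$ be the largest index with $r_i>r_{j'}/2$. Every $k$ in this class satisfies $k<i<k'$. By Lemma 3.1 these events $\Gamma_k^*$ are pairwise disjoint, so $\sum_{(c)}\bp(\Gamma_j^*\Gamma_k^*)\le b_j$.

Since $\mu_k\le1$, we conclude that $\be W^2\le2(\be W)^2+11\,\be W$. As $N\to\infty$ we have $\be W\to\infty$, so $\bp(\bigcup_{k\ge n}\Gamma_k^*)\ge1/2$ for every $n$. Lemma 2.1 now gives $\bp(\Gamma_k\io)=1$. $\Box$

\medskip\noindent{\bf Proof of Theorem 3.5:} The convergent case is the first statement of Theorem C. Assume that $\sum x_k=\infty$, where $x_k=1/(D_k\log k)$. It suffices to show that $\bp(\Gamma_k\io)=1$ for every constant sequence $\ell_k=\ell\ge1$.

If $D_k\le2$ for infinitely many $k$, then $\bp(\Gamma_{k-\ell})\ge2^{-\ell-1}$ for these $k$, and Lemma 2.1 applies. Otherwise, for large $k$,
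$$
U_kD_k=D_{k-1}-1\ge D_{k-1}/2,
$$
so $x_k\le2U_kx_{k-1}$. As $U_i\le1$, iteration gives $x_{k+\ell}\le2^{\ell+1}U_kx_{k-1}$. Treating $U_k\le2^{-\ell-2}$ and $U_k>2^{-\ell-2}$ separately, we obtain
$$
x_{k+\ell}\le\tfrac12x_{k-1}+2^{\ell+2}U_kx_{k+\ell}.
$$
Comparing partial sums shows that $\sum U_kx_{k+\ell}=\infty$. Since $1-E_k\ge U_k/2$, $w_k\ge2^{-\ell}$ and $S_k\le k+1$, the series (\ref{run}) diverges. Theorem 3.4 completes the proof. $\Box$

\end{document}
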